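\documentclass[a4paper,oneside,openany]{amsbook}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\renewcommand{\thesection}{\thechapter.\arabic{section}}

\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bI}{{\mathbb I}}
\newcommand{\bH}{{\mathbb H}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fD}{{\mathfrak D}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\hI}{\widehat{I}}
\newcommand{\tmu}{\widetilde{\mu}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\newcommand{\Step}[2]{\par\medskip\noindent{\bf Step #1.}\quad{\it #2}\par\noindent}

\begin{document}
\title{Short proofs of the nonsingularity principle
and of upper semi-continuity for idealistic filtrations}
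\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents
\setcounter{chapter}{-1}

\chapter{Introduction}

\section{Overview}

Kawanoue and Matsuki \cite{KM10} study two invariants, $\sigma$ and $\tmu$,
of a $\fD$-saturated idealistic filtration in arbitrary characteristic.
Their paper leads up to two results.
\begin{itemize}
\item {\it The nonsingularity principle} \cite[Theorem A.1.1.1]{KM10}:
where $\tmu=\infty$, the filtration is generated by Frobenius powers of
regular parameters.
\item {\it The upper semi-continuity} of the pair $(\sigma,\tmu)$
\cite[Proposition 3.3.1.1]{KM10}.
\end{itemize}
The first is the only statement that they call a theorem, and the second is
the goal of their main text. We give short proofs of both, with the original
hypotheses and conclusions (Theorems \ref{thm:nsp} and \ref{thm:usc}).
On the way we prove the formal coefficient lemma and the fact that $\tmu$
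is well-defined. No result of \cite{KM10} or of its predecessor \cite{Kaw07}
is assumed. Numbers quoted from \cite{KM10} are those of its arXiv version.

\section{Outline of the proofs}

\subsection{Power series expansion}
A leading generator system $h_1,\dots,h_N$ has initial forms
$x_1^{q_1},\dots,x_N^{q_N}$, where the $q_l$ are powers of $p$. Call a
power series {\it reduced} if none of its monomials is divisible by any
$x_l^{q_l}$. In Chapter 1 we write down one operator which preserves the
filtration, and whose iterates converge to the projection onto the reduced
series. This gives the formal coefficient lemma, and a formula for $\tmu$
in which no leading generator system appears.

\subsection{Upper semi-continuity}
The proof in \cite{KM10} first constructs a ``uniformly pure'' leading
generator system. It then either runs a nested induction based on three
supporting lemmas of \cite{Kaw07}, or follows the power series expansion as
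the point moves. Chapter 2 needs none of these constructions. The invariant
$\tmu$ sees only the {\it ideal} $(h_1,\dots,h_N)$, and we show that this
ideal, unmodified, is the correct one at all nearby points of the support
with the same $\sigma$. Its Hilbert--Samuel function is constant there,
and a rank condition finishes the proof.

\subsection{Nonsingularity principle}
The proof in \cite{KM10} straightens the generators by induction on their
level. For each level there is a second induction, on the degree, whose
step has five subcases. In Chapter 3 we instead divide $x_l^{q_l}-h_l$ by
all the products of the generators of level at least $q_l$. One derivative
shows that the remainder is reduced. All its derivatives of positive order
less than $q_l$ must then vanish, so it is a $q_l$-th power. Each generator
is treated independently of the others, and both inductions and the subcases
disappear. Apart from the meaning of the symbol $\tmu$, this argument uses
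only the elementary Lemmas \ref{lem:binom} and \ref{lem:div}.

\section{Relation to earlier work}

The closest earlier work is \cite{KM10} itself, and several ideas come from
there. The expansion in Lemma \ref{lem:div}\,(1) is their Lemma 2.1.2.1.
Their second proof of the formal coefficient lemma applies operators
$1-H^B\partial_{[B]}$, with a new $B$ chosen at each stage; our operator is
a variant which requires no choices. Corollary \ref{cor:mu} is a
coordinate-free form of the argument for their Corollary 3.2.3.1. The
dimension count in Chapter 2 occurs in their Propositions 1.2.2.1 and
1.3.3.3. In Chapter 3, the idea of excluding monomials by differentiation,
the use of Krull's theorem over the subring of $q$-th powers, and the
passage to a neighborhood are taken from their appendix.

The other ingredients are classical. Lemma \ref{lem:L} is
\cite[Lemma 3.1.2.1]{Kaw07}, and goes back to Hironaka, Giraud and Oda
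(cf.\ \cite{Hir70,Gir75,Oda83}). The operator $\Pi$ below is the usual
Taylor projector, of the kind used in the proof of Cartier descent in
\cite{Kat70}. Lemma \ref{lem:div}\,(3) is an easy case of Hironaka's formal
division. Differentiating generators put into normal form is a familiar
device in the study of Samuel strata (cf.\ \cite{BM97,Wlo15}), and so is
the rank argument for jets.

The later papers \cite{KM12,KM15} refer back to \cite{KM10} for the
nonsingularity principle and the formal coefficient lemma, respectively.
I know of no shorter proofs of the two theorems than the original ones, and
the comparisons above are made with those. The program is also surveyed in
\cite{Kaw14}, where, as I recall, generator systems without the purity
condition are considered. I have not been able to compare with the text of
that survey.

\section{Setting and notation}\label{sec:setting}

Throughout, $R$ is the coordinate ring of a nonsingular affine variety of
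dimension $d$ over an algebraically closed field $k$. We write $p$ for the
characteristic when it is positive. In characteristic zero the only
``power of $p$'' is $p^0=1$, and the index $e$ takes only the value $0$.

\subsection{Idealistic filtrations}
An {\it idealistic filtration} $\bI$ is a decreasing family of ideals
$(\bI_a)_{a\in\bR}$ with $\bI_0=R$ and $\bI_a\bI_b\subset\bI_{a+b}$.
It is {\it $\fD$-saturated} if every differential operator of order at most
$t$ maps $\bI_a$ into $\bI_{a-t}$. Its {\it support} $\Supp(\bI)$ consists
of the points at which $\bI_a$ has order at least $a$ for all $a$.
The filtration $G_R(\{(f_\lambda,a_\lambda)\})$ generated by a set of pairs
has, at level $a$, the ideal generated by the products
$\prod f_\lambda^{n_\lambda}$ with $\sum n_\lambda a_\lambda\geq a$.
A filtration is {\it of r.f.g.\ type} if it is generated by finitely many
pairs with rational levels, which may be taken positive.

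From now on $\bI$ is a $\fD$-saturated idealistic filtration over $R$.

\subsection{Local notation and standard facts}
At a closed point $P$ put $A=R_P$, with maximal ideal $\fm$, completion
$\hA$ and associated graded ring $G$. Put $I_a=\bI_aA$ and
$\hI_a=\bI_a\hA$, and let $\bI_P=(I_a)_a$. The initial form of $f\neq0$ is
$\ini(f)\in G$. A regular system of parameters $x=(x_1,\dots,x_d)$ gives
$\hA=k[[x]]$ and $G=k[X]$, where $X_i=\ini(x_i)$.

We use two standard facts.
\begin{enumerate}
\item[(a)] (\cite[16.11.2]{Gro67}.) The $x_i$ are coordinates on an affine
neighborhood of $P$, that is, $x-x(Q)$ is a regular system of parameters at
each of its closed points $Q$. On this neighborhood there are differential
operators $\partial_\beta$ of order at most $|\beta|$, the Hasse
derivatives, such that the Taylor series of $f$ at $Q$ is
$\sum_\beta(\partial_\beta f)(Q)\,(x-x(Q))^\beta$.
\item[(b)] (Krull's theorem, \cite[\S8]{Mat86}.) Every submodule of a finite
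module over a noetherian local ring is closed in the maximal-adic topology.
In particular, ideals of $\hA$ are closed, and $J\hA\cap A=J$ for every
ideal $J\subset A$.
\end{enumerate}
The Hasse derivatives act on $\hA$ by
$\partial_\beta x^\alpha=\binom{\alpha}{\beta}x^{\alpha-\beta}$, and likewise
on $G$. After multiplication by a unit of $A$, each $\partial_\beta$ is a
differential operator of $R$. Hence $\fD$-saturation and the Leibniz rule give
\begin{equation}\tag{D}
\partial_\beta I_a\subset I_{a-|\beta|},\qquad
\partial_\beta\hI_a\subset\hI_{a-|\beta|}.
\end{equation}

\subsection{The invariants}
The {\it leading algebra} $L=L(P)$ is the graded subalgebra of $G$ whose
part $L_n$ of degree $n$ is the image of $I_n\cap\fm^n$. The subspaces
$$V_e=V_e(P)=\{v\in G_1 : v^{p^e}\in L\}$$
increase with $e$, and we put
$$\sigma(P)=(d-\dim V_e)_{e\geq0}.$$
(The map $v\mapsto v^{p^e}$ is a semilinear bijection from $V_e$ onto the
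``pure part'' of $L_{p^e}$, so this agrees with the definition in \cite{KM10}.)

A {\it leading generator system} (LGS) at $P$ is a set
$\bH=\{(h_l,q_l)\}_{l=1}^N$, with $q_l=p^{e_l}$ and $e_1\leq\dots\leq e_N$,
such that $h_l\in I_{q_l}$ and $\ini(h_l)=v_l^{q_l}$, where the $v_l$ with
$e_l\leq e$ form a basis of $V_e$ for every $e$. Any basis adapted to the
chain $(V_e)$ gives one. Parameters $x$ are {\it associated} to $\bH$ if
$X_l=v_l$ for $l\leq N$. Let $(\cH)$ be the ideal generated by the $h_l$,
in $A$ or in $\hA$ according to the context, and put
$$\ord_\cH(f)=\sup\{n : f\in(\cH)+\fm^n\},\qquad
\tmu(P)=\inf\left\{\frac{\ord_\cH(f)}{a} : a>0,\ f\in I_a\right\}.$$
Replacing $I_a$ by $\hI_a$ does not change the infimum. That it does not
depend on $\bH$ is Corollary \ref{cor:mu}. Sequences and pairs are ordered
lexicographically.

\chapter{Power series expansion}

This chapter contains the local computations. We fix a closed point $P$,
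parameters $x$ at $P$, powers $q_1,\dots,q_N$ of $p$ with $N\leq d$, and
elements $h_l\in A$ with $\ini(h_l)=X_l^{q_l}$. The main example is an LGS
with associated parameters.

\section{Weights and derivatives}

For $B=(b_1,\dots,b_N)\in\bZ_{\geq0}^N$ put
$$[B]=(q_1b_1,\dots,q_Nb_N,0,\dots,0)\in\bZ_{\geq0}^d,\qquad
H^B=h_1^{b_1}\cdots h_N^{b_N}.$$
Every monomial is uniquely of the form $x^{[B]+\gamma}$ with
$0\leq\gamma_l<q_l$ for $l\leq N$, and the letter $\gamma$ always denotes
such an exponent. The {\it weight} of this monomial is $|[B]|=\sum q_lb_l$.
A series or a polynomial is {\it reduced} if all its monomials have weight
$0$. Put
$$M=\{\text{reduced series}\}\subset\hA,\qquad
E=(X_1^{q_1},\dots,X_N^{q_N})\subset G.$$
Derivatives of reduced series are reduced, and $E$ contains no nonzero
reduced polynomial.

\begin{lem}\label{lem:binom}
\begin{enumerate}
\item[(1)] We have
$\partial_{[B]}x^{[C]+\gamma}=\binom{C}{B}x^{[C-B]+\gamma}$, which is zero
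unless $C\geq B$ componentwise.
\item[(2)] Let $n\geq1$ and $r\in\hA$, and suppose that $\partial_\beta r=0$
for $0<|\beta|<n$. In characteristic $p$, the series $r$ is a $q$-th power,
where $q$ is the least power of $p$ with $q\geq n$. In characteristic zero,
either $n=1$ or $r$ is constant.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $q$ be a power of $p$ and $0\leq j<q$. The coefficient of $t^{qb}$
in $(1+t)^{qc+j}=(1+t^q)^c(1+t)^j$ is $\binom{qc+j}{qb}=\binom{c}{b}\in k$.
Apply this to each variable.

(2) The case of characteristic zero is clear. In characteristic $p$, suppose
that $x_i$ has exponent $p^sm$, with $p\nmid m$, in some monomial of $r$.
Since $\binom{p^sm}{p^s}=m\neq0$ in $k$, and since the derivatives of
distinct monomials cannot cancel, the derivative of $r$ of order $p^s$ in
$x_i$ is nonzero. Hence $p^s\geq n$. So $q$ divides all the exponents in $r$,
and $r$ is a $q$-th power because $k$ is perfect.
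\end{proof}

\section{Expansion and division}

\begin{lem}\label{lem:div}
\begin{enumerate}
\item[(1)] Every $f\in\hA$ is uniquely a sum $\sum_Bc_B(f)H^B$ with
$c_B(f)\in M$. We have $\hA=M\oplus(\cH)$, the projection onto $M$ is $c_0$,
and $\ord_\cH(f)=\ord c_0(f)$.
\item[(2)] The initial form of any nonzero element of $(\cH)$ lies in $E$.
The dimension of $A/((\cH)+\fm^n)$ is the number of reduced monomials of
degree less than $n$.
\item[(3)] Let $a>0$. Every $f\in\hA$ is congruent, modulo the ideal
$(H^B : |[B]|\geq a)$, to a series $r$ with $\ord r\geq\ord f$ all of whose
monomials have weight less than $a$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\varphi_a:\hA\to\hA$ be the continuous $k$-linear map which fixes the
monomials of weight less than $a$, and sends every other monomial
$x^{[B]+\gamma}$ to $H^Bx^\gamma$. It induces the identity on $G$. As $\hA$
is complete, it is a bijection preserving orders and initial forms.
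For (3), let $r$ be the part of $\varphi_a^{-1}(f)$ of weight less than $a$.

Assertions (1) and (2) are evident when $h_l=x_l^{q_l}$ for all $l$. The map
$\varphi_1$ carries them over to the general case, since it fixes $M$
pointwise and satisfies $\varphi_1(x_l^{q_l}g)=h_l\varphi_1(g)$ for all $g$.
\end{proof}

\section{Formal coefficient lemma}

Consider the $k$-linear operators
$$T=\sum_B(-1)^{|B|}H^B\partial_{[B]}\ \text{ on }\hA,\qquad
\Pi=\sum_B(-1)^{|B|}X^{[B]}\partial_{[B]}\ \text{ on }G.$$
The first sum converges because $\ord H^B=|[B]|$. The operator $T$ does not
lower orders, and it induces $\Pi$ on $G$. By Lemma \ref{lem:binom}\,(1),
$\Pi$ multiplies $X^{[C]+\gamma}$ by $\sum_B(-1)^{|B|}\binom{C}{B}$, which
is $1$ for $C=0$ and $0$ otherwise. Thus {\it $\Pi$ is the projection onto
the reduced polynomials with kernel $E$.}

\begin{lem}\label{lem:fcl}
Assume that $h_l\in I_{q_l}$ for all $l$. If $f\in\hI_a$, then
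$c_B(f)\in\hI_{a-|[B]|}$ for all $B$.
\end{lem}

\begin{proof}
The operator $T$ fixes $M$ pointwise, since $\partial_{[B]}M=0$ for $B\neq0$.
It maps $(\cH)$ into itself, and it strictly raises the order of each nonzero
element of $(\cH)$, since the initial form of that element lies in
$E=\ker\Pi$. Therefore $T^nf\to c_0(f)$ as $n\to\infty$.

Put $K=\sum_lh_l\hI_{a-q_l}\subset\hI_a$. By (D), each
$H^B\partial_{[B]}$ with $B\neq0$ maps $\hI_a$ into the closed ideal $K$.
Hence $f-T^nf\in K$ for all $n$, and in the limit
$$f=c_0(f)+\sum_lh_lf_l\qquad\text{with } f_l\in\hI_{a-q_l}.$$
This settles the case $B=0$. For $B\neq0$, uniqueness of the expansion gives
$c_B(f)=\sum_{l:\,b_l>0}c_{B-\varepsilon_l}(f_l)$, where $\varepsilon_l$ is
the $l$-th unit vector. We conclude by induction on $|B|$.
\end{proof}

For an LGS, $E$ is the ideal generated by all $v^{p^e}$ with $e\geq0$ and
$v\in V_e$. So it depends only on $\bI_P$.

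\begin{cor}\label{cor:mu}
For any LGS we have
$$\tmu(P)=\inf\left\{\frac{\ord g}{a} : a>0,\ 0\neq g\in\hI_a,\
\ini(g)\notin E\right\}.$$
In particular, $\tmu(P)$ does not depend on the LGS.
\end{cor}

\begin{proof}
If $\ini(g)\notin E$, then $\ord_\cH(g)=\ord g$ by Lemma \ref{lem:div}\,(2).
This gives ``$\leq$''. Conversely, let $f\in\hI_a$ with $\ord_\cH(f)<\infty$.
Then $g=c_0(f)$ lies in $\hI_a$ by Lemma \ref{lem:fcl} and has order
$\ord_\cH(f)$. Its initial form is reduced, so it is not in $E$.
\end{proof}

\chapter{Upper semi-continuity of $(\sigma,\tmu)$}

In this chapter the point varies. The setting is that of
\S\ref{sec:setting}. We first describe the leading algebra at one point,
and then compare nearby points by counting dimensions.

\section{Structure of the leading algebra}

\begin{lem}\label{lem:L}
For an LGS with associated parameters, $L=k[X_1^{q_1},\dots,X_N^{q_N}]$.
\end{lem}

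\begin{proof}
Call the right-hand side $L'$; clearly $L'\subset L$. By (D), $L$ is stable
under the $\partial_\beta$. Let $F\in L_n$ with $n\geq1$, and assume by
induction that $L$ and $L'$ agree in degrees less than $n$. The formula for
$\Pi$ shows that $F-\Pi F\in L'$. We may therefore replace $F$ by $\Pi F$
and assume that $F$ is reduced. For $0<|\beta|<n$, the form $\partial_\beta F$
is reduced and lies in $L'_{n-|\beta|}\subset E$, so it vanishes. By
Lemma \ref{lem:binom}\,(2), either $F=0$, or $n=p^e$ and $F=v^{p^e}$ for a
linear form $v$. In the latter case $v\in V_e$, so $F\in L'$.
\end{proof}

\section{Statement and proof}

\begin{thm}\label{thm:usc}
\begin{enumerate}
\item[(1)] The function $\theta=(\sigma,\tmu)$ is upper semi-continuous on
the set of closed points of $\Spec R$: the locus $\{\theta\geq t\}$ is closed
for every $t\in(\prod_e\bZ_{\geq0})\times(\bR_{\geq0}\cup\{\infty\})$.
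\item[(2)] Let $\bI$ be of r.f.g.\ type. Then $\tmu$ takes values in
$\frac1\delta\bZ_{\geq0}\cup\{\infty\}$ for some integer $\delta>0$, and
$\theta$ takes values in a well-ordered set. The formula
$$\theta(\fp)=\min\{\theta(P) : P\text{ a closed point of }V(\fp)\}$$
extends $\theta$ to an upper semi-continuous function on $\Spec R$, and the
minimum is attained at a general closed point of $V(\fp)$. The loci
$\{\theta>t\}$ are closed, and each $\fp$ has a neighborhood on which
$\theta\leq\theta(\fp)$. Finally, $\theta$ takes finitely many values, so its
level sets form a finite partition into locally closed subsets.
\end{enumerate}
\end{thm}

\begin{proof}
In Steps 1--3 all points are closed, and $\fm_Q\subset R$ is the ideal of $Q$.

\Step{1}{Two preliminary remarks.}
Suppose that some $f\in\bI_a$ has order $n<a$ at $P$. Then a derivative of
$f$ is a unit lying in $I_{a-n}$, and taking powers gives $I_b=A$ for all $b$.
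Hence the support $S$ is the closed set $V(\bI_1)$, and outside $S$ the
function $\theta$ has the least possible value $((0,0,\dots),0)$.
So it suffices to prove (1) on $S$.

By fact (a), Taylor coefficients are regular functions of the point.
Considering a nonzero minor, we obtain the following.
\begin{itemize}
\item[$(*)$] Finitely many elements of $R$ which are linearly independent in
$R/\fm_P^n$ are linearly independent in $R/\fm_Q^n$ for all $Q$ near $P$.
\end{itemize}
Now fix $P\in S$ and an LGS $\{(h_l,q_l)\}$ at $P$. Shrink $\Spec R$ so that
$h_l\in\bI_{q_l}$, and put $J=(h_1,\dots,h_N)\subset R$.

\Step{2}{For $Q\in S$ near $P$ we have $\sigma(Q)\leq\sigma(P)$. If equality
holds, then $J$ is generated by an LGS at $Q$.}
As $Q\in S$, the element $h_l$ has a class $u_l\in L(Q)_{q_l}$. By $(*)$ we
may assume that, for each $q\in\{q_1,\dots,q_N\}$, the products $u^B$ with
$|[B]|=q$ are linearly independent. By Lemma \ref{lem:L} their number is
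$\dim L(P)_q$, so
\begin{equation}\tag{$**$}
\dim L(Q)_q\geq\dim L(P)_q\qquad\text{for } q\in\{q_1,\dots,q_N\}.
\end{equation}
The same lemma says that $L(Q)$ is a polynomial ring with
$m_e(Q)=\dim V_e(Q)-\dim V_{e-1}(Q)$ generators of degree $p^e$, where
$V_{-1}=0$. Suppose that $\sigma(Q)>\sigma(P)$, and let $e$ be the first
index at which they differ. Then $m_i(Q)=m_i(P)$ for $i<e$, and
$m_e(Q)<m_e(P)$. So $p^e$ is one of the $q_l$, and
$$\dim L(Q)_{p^e}-\dim L(P)_{p^e}=m_e(Q)-m_e(P)<0.$$
This contradicts $(**)$.

Suppose that $\sigma(Q)=\sigma(P)$. Then $L(Q)$ is a polynomial ring on
generators of degrees $q_1,\dots,q_N$, and equality holds in $(**)$. The
$u^B$ thus span $L(Q)$ in these degrees. So $u_1,\dots,u_N$ generate $L(Q)$,
and hence are algebraically independent. The $h_l$ are algebraically
independent too, since their initial forms at $P$ are. Giving $h_l$ the
degree $q_l$, we obtain an isomorphism of graded algebras
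$$k[h_1,\dots,h_N]\longrightarrow L(Q),\qquad h_l\mapsto u_l.$$
A homogeneous element of degree $q$ on the left lies in $\bI_q$, and is sent
to its class in $L(Q)_q$. Therefore the preimages $h'_1,\dots,h'_N$ of the
generators given by Lemma \ref{lem:L} at $Q$ form an LGS at $Q$. The $h_l$
and the $h'_l$ are polynomials in one another without constant terms, so
they generate the same ideal.

\Step{3}{If $\tmu(P)<\nu$, then $\tmu(Q)<\nu$ for all $Q\in S$ near $P$ with
$\sigma(Q)=\sigma(P)$.}
There are $a>0$, an integer $n<\nu a$ and $f\in\bI_a$ with
$f\notin J+\fm_P^{n+1}$. Choose $g_1,\dots,g_s\in J$ which give a basis of
the image of $J$ in $R/\fm_P^{n+1}$. Then $f,g_1,\dots,g_s$ are linearly
independent in $R/\fm_P^{n+1}$, hence in $R/\fm_Q^{n+1}$ by $(*)$. By Step 2
and Lemma \ref{lem:div}\,(2), the image of $J$ in $R/\fm_Q^{n+1}$ also has
dimension $s$. So it is spanned by the $g_i$ and does not contain $f$.
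Since $J$ is generated by an LGS at $Q$, we get $\tmu(Q)\leq n/a<\nu$.

Steps 2 and 3 show that $\{\theta<t\}\cap S$ is open in $S$ for every $t$,
which proves (1).

\Step{4}{Filtrations of r.f.g.\ type.}
Let the pairs $(f_\lambda,a_\lambda)$, finite in number and with positive
rational levels, generate $\bI$. As
$\ord_\cH(fg)\geq\ord_\cH(f)+\ord_\cH(g)$, we have
$\tmu(P)=\min_\lambda\ord_\cH(f_\lambda)/a_\lambda$. So we can take for
$\delta$ the product of the numerators of the $a_\lambda$.

The values of $\sigma$ are non-increasing sequences $(s_e)$ in
$\{0,\dots,d\}$. These form a well-ordered set, because
$$(s_e)\mapsto\bigl(\#\{e:s_e\geq d\},\dots,\#\{e:s_e\geq1\}\bigr)
\in(\bZ_{\geq0}\cup\{\infty\})^d$$
is strictly increasing. Hence the values of $\theta$ are well-ordered, and
$\theta(\fp)$ is defined.

If $\mathfrak a$ is the ideal of the set of closed points with
$\theta\geq t$, then by (1) and the Nullstellensatz, $\theta(\fp)\geq t$ if
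and only if $\fp\supset\mathfrak a$. So the extension is upper
semi-continuous. The locus $\{\theta>t\}$ is either empty or equal to
$\{\theta\geq t'\}$, where $t'$ is the least value above $t$; hence it is
closed. Thus $\{\theta\leq\theta(\fp)\}$ is an open neighborhood of $\fp$,
and $\theta=\theta(\fp)$ on its intersection with $V(\fp)$. Infinitely many
values would include a strictly increasing sequence. This would give a
strictly decreasing sequence of closed sets in the noetherian space
$\Spec R$, which is impossible.
\end{proof}

\chapter{Nonsingularity principle}

We now determine the filtration near a point where $\tmu=\infty$. The setting
is again that of \S\ref{sec:setting}. Nothing from Chapter 2 is used.

\section{Statement}

\begin{thm}\label{thm:nsp}
Let $\bI$ be a $\fD$-saturated idealistic filtration over $R$, and let $P$ be
a closed point with $\tmu(P)=\infty$.
\begin{enumerate}
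\item[(1)] There are a regular system of parameters $(z_1,\dots,z_d)$ of
$R_P$ and powers $q_1\leq\dots\leq q_N$ of $p$ such that
$\bH=\{(z_l^{q_l},q_l)\}_{l=1}^N$ is an LGS at $P$ and $\bI_P=G_{R_P}(\bH)$.
\item[(2)] If $\bI$ is of r.f.g.\ type, then $P$ has an affine neighborhood
$U=\Spec R_s$ on which the $z_i$ are coordinates and on which
$(\bI_aR_s)_a=G_{R_s}(\bH)$. The set $\Supp(\bI)\cap U$ is the nonsingular
locus $V(z_1,\dots,z_N)$, and $(\sigma(Q),\tmu(Q))=(\sigma(P),\infty)$ at
each of its closed points $Q$.
\end{enumerate}
\end{thm}

\section{Proof}

\begin{proof}[Proof of (1)]
Choose any LGS $\{(h_l,q_l)\}$ and associated parameters $x$. Weights,
derivatives and the space $M$ refer to $x$ throughout. The hypothesis and
Krull's theorem give $I_a\subset(\cH)$ for $a>0$. So by
Lemma \ref{lem:div}\,(1),
\begin{equation}\tag{$\dagger$}
\hI_a\cap M=0\qquad\text{for all } a>0.
\end{equation}

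\Step{1}{Let $a>0$. Suppose that all the monomials of $r\in\hA$ have weight
less than $a$, and that $\partial_\beta r\in\hI_{a-|\beta|}$ for
$0<|\beta|<a$. Then $r$ is reduced and these derivatives vanish.}
We may assume $r\neq0$. Write $r$ as a finite sum
$\sum_{|[C]|<a}r_Cx^{[C]}$ with $r_C\in M$, and choose $B$ with $r_B\neq0$
and $|[B]|$ as large as possible. Lemma \ref{lem:binom}\,(1) gives
$\partial_{[B]}r=r_B$. If $B\neq0$, this is a nonzero element of
$\hI_{a-|[B]|}\cap M$, contrary to $(\dagger)$. So $B=0$, and $r$ is reduced.
Its derivatives are then reduced as well, and those with $0<|\beta|<a$
vanish by $(\dagger)$.

\Step{2}{For each $l\leq N$ there is $z_l\in x_l+\fm^2$ with
$z_l^{q_l}\in I_{q_l}$.}
Put $q=q_l$. If $q=1$, take $z_l=h_l$. Otherwise the characteristic is
positive. Apply Lemma \ref{lem:div}\,(3) with $a=q$ to
$x_l^q-h_l\in\fm^{q+1}$. We obtain a series $r$ of order greater than $q$,
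with all monomials of weight less than $q$, such that
$$x_l^q-r\in\hI_q.$$
For $0<|\beta|<q$ we have $\partial_\beta x_l^q=0$, hence
$\partial_\beta r\in\hI_{q-|\beta|}$ by (D). By Step 1 these derivatives
vanish. By Lemma \ref{lem:binom}\,(2), $r=w^q$ for some $w\in\hA$, and
$\ord w\geq2$ because $\ord r>q$.

It remains to replace $w$ by an element of $A$. Since $k$ is perfect, $A$ is
a finite module over its noetherian local subring $A^q$ of $q$-th powers.
The maximal ideal of $A^q$ generates an $\fm$-primary ideal of $A$, so it
defines the $\fm$-adic topology. By Krull's theorem, the $A^q$-submodule
$$K=I_q+\{u^q : u\in\fm^2\}$$
is closed in $A$. Approximating $w$ by elements of $\fm^2$, and $x_l^q-w^q$
by elements of $I_q$, we see that $x_l^q$ lies in the closure of $K$, hence
in $K$. Thus $(x_l-u)^q\in I_q$ for some $u\in\fm^2$, and we take
$z_l=x_l-u$.

\Step{3}{The pairs $(z_l^{q_l},q_l)$ generate $\bI_P$.}
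Put $z_i=x_i$ for $i>N$. Then $z$ is a regular system of parameters. The set
$\bH=\{(z_l^{q_l},q_l)\}$ is an LGS, and $x$ is associated to it. Let $a>0$
and put $J_a=(z^{[B]} : |[B]|\geq a)\subset I_a$. Given $f\in I_a$,
Lemma \ref{lem:div}\,(3), applied to this new LGS, gives
$r\equiv f\pmod{J_a\hA}$ with all monomials of weight less than $a$. As
$r\in\hI_a$, (D) and Step 1 show that $r$ is reduced, and then $r=0$ by
$(\dagger)$. Hence $f\in J_a\hA\cap A=J_a$. So $I_a=J_a$ for all $a>0$,
that is, $\bI_P=G_{R_P}(\bH)$.
\end{proof}

\begin{proof}[Proof of (2)]
Let finitely many pairs $(f_\lambda,a_\lambda)$ generate $\bI$. The finitely
many relations
$$z_l^{q_l}\in\bI_{q_l}R_P,\qquad
f_\lambda\in(z^{[B]} : |[B]|\geq a_\lambda)R_P$$
already hold over some $R_s$ with $s(P)\neq0$, and we may assume that the
$z_i$ are coordinates on $U=\Spec R_s$. Then $(\bI_aR_s)_a=G_{R_s}(\bH)$.

At a point of $V(z_1,\dots,z_N)$, each $z^{[B]}$ has order at least $|[B]|$.
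At any other point of $U$, some $z_l^{q_l}$ is a unit at a positive level.
This identifies the support. At a closed point $Q$ of the support in $U$,
the elements $z_1,\dots,z_N$ are part of a regular system of parameters, and
$L(Q)_n$ is spanned by the classes of the monomials $z^{[B]}$ with
$|[B]|=n$. So the classes of the $z_l$ with $q_l\leq p^e$ form a basis of
$V_e(Q)$. Hence $\bH$ is an LGS at $Q$, and $\sigma(Q)=\sigma(P)$. Finally,
$\bI_aR_s\subset(z_1^{q_1},\dots,z_N^{q_N})$ for $a>0$, so $\tmu(Q)=\infty$.
\end{proof}

\renewcommand{\bibname}{References}
\end{document}
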